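\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\coc}{\operatorname{coc}}
\newcommand{\cob}{\operatorname{cob}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The average cost of persistent cohomology]
{The average cost of persistent cohomology on the random clique filtration}
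\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barcodes of clique filtrations are usually computed by reducing the coboundary
matrix with clearing, and on many data sets this takes nearly linear time. We
determine the average cost of this algorithm in degree one for the
Erd\H{o}s--R\'enyi filtration on $n$ vertices. The input matrix has order $n^3$
non-zero entries. We show that, over every field and for every way of breaking
ties, the reduced matrix has on average order $n^4$ non-zero entries and the
expected cost has order $n^{11/2}$. The lower bounds come from a property of
the filtration itself. On average, a positive fraction of its bars have neither
a representative cycle nor a representative cocycle with fewer than $cn^{3/2}$
edges. In particular, even optimally chosen representatives have expected total
size of order $n^3$.
\end{abstract}

\maketitle

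\section{Introduction}\label{s:intro}

The Erd\H{o}s--R\'enyi process inserts the edges of the complete graph on $n$
vertices in a uniformly random order. Filling in each clique as soon as it
appears produces the \emph{random clique filtration}. Its homology has been
studied since \cite{kahle09}. The first Betti number grows to order $n^{3/2}$
at edge density of order $n^{-1/2}$, and \cite{dhk13} found the density, of
order $(\log n/n)^{1/2}$, at which it vanishes modulo $2$. The model is also
the Vietoris--Rips filtration of a random finite metric space, which makes it a
natural input for persistent homology. Our subject is the cost of computing its
barcode.

The original algorithm, due to \cite{elz02}, reduces the boundary matrix by
column operations. Its worst case is cubic in the number of simplices
(\cite{morozov05}); see \cite{gw26} for worst cases among Vietoris--Rips
filtrations. For clique filtrations it has largely been replaced by the
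reduction of the coboundary matrix (\cite{dmv11}), combined with the clearing
step of \cite{ck11}. We call this combination the \emph{cohomology algorithm}.
It is the basis of the program Ripser (\cite{bauer21}). The speed of these
methods in practice is attributed to the matrices staying sparse, and
\cite{sparse24} designed variants that try to keep them so. The related problem
of finding small representative cycles was studied experimentally by
\cite{li21}.

Much less is known about the average case. After work of \cite{ks20} on a
different model, \cite{ghks25} analyzed the reduction of the boundary matrix of
the random clique filtration in degree one, modulo $2$. They proved that the
reduced matrix has $O(n^3\log n)$ non-zero entries on average and that the
expected cost is $O(n^6\log n)$. Their lower bound on the number of entries is
$\Omega(n^2)$, and their experiments suggested that the upper bound is not
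tight. They left the variants used in practice untreated. We know of no
published determination of the average cost of the cohomology algorithm in this
model, or of the size of optimal representatives.

We settle both questions in degree one, up to constant factors. The expected
cost of the cohomology algorithm has order $n^{11/2}$, and the reduced
coboundary matrix has on average order $n^4$ entries. The smallest
representative cycles of the bars have expected total size of order $n^3$, and
so do the smallest representative cocycles. Thus the loss of sparsity cannot be
avoided by choosing better representatives.

The main work is in the lower bounds, for which we must find many bars whose
cycles and cocycles are \emph{both} large. We first show that a $2$-chain whose
boundary consists of early edges is either very small or macroscopic. A gap of
this kind was proved for the cycles of the Linial--Meshulam complex by
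\cite{allm13}. A thinning argument then shows that, shortly before $2$-cycles
become abundant, macroscopic chains have macroscopic boundaries. The boundaries
supported on early edges therefore behave like a linear code of large distance.
Finally, when the coordinates of such a code are revealed in random order, with
positive probability a single coordinate determines a positive fraction of the
others. This forces a large cocycle. The last step is related to the sharp
thresholds for codes in \cite{tz00} and to the jump of the shadow in
\cite{lp16}. None of these three results is used in the proofs.

Section \ref{s:model} defines the model and the algorithm. Section
\ref{s:estimates} states the probabilistic estimates, and Section \ref{s:main}
states the main theorems. The estimates for $2$-chains are proved in Section
\ref{s:proofs.chains}, the bounds for representatives in Section
\ref{s:proofs.rep}, and the bounds for the algorithm in Section
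\ref{s:proofs.alg}. The Appendix treats the death times and some routine
properties of random graphs.

We write $N=n^{3/2}$ and $p=2/\sqrt n$. For a vector $z$, $|z|$ is the number
of its non-zero entries. The boundary and coboundary maps are $\partial$ and
$\delta$. The letters $c$ and $C$ denote positive absolute constants, which may
change from line to line, and $a_n\asymp b_n$ means that $cb_n\le a_n\le Cb_n$
for large $n$. An event holds \emph{with high probability} (whp) if its
probability tends to $1$. We always assume that $n$ is large.

\section{The random clique filtration and the cohomology algorithm}
\label{s:model}

Fix a field $\F$ and an orientation of each edge and triangle on
$[n]=\{1,\dots,n\}$. Give the edges independent labels $t_e$, uniform on
$[0,1]$. Let $G_t=\{e:t_e\le t\}$, let $X_t$ be the clique complex of $G_t$,
and let $B_t$ be the space of boundaries of $2$-chains of $X_t$. We order the
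edges by their labels, so that each non-zero $1$-chain has a \emph{last edge}.
For a set $S$ of edges, $\F^S$ is the space of $1$-chains supported in $S$.

An edge is \emph{positive} if it is the last edge of a $1$-cycle. The other
$n-1$ edges form the minimum spanning tree. The \emph{death time} $d(b)$ of a
positive edge $b$ is the least $t$ for which some element of $B_t$ has last
edge $b$. We have $d(b)\ge t_b$, with equality exactly when $b$ lies in a
triangle of $X_{t_b}$. If $d(b)>t_b$, we call $b$ a \emph{bar}. The intervals
$[t_b,d(b))$ of the bars form the barcode in degree one, and the Betti number
$\beta_1(X_t)$ counts those that contain $t$.

\begin{definition}
A \emph{representative cycle} of a positive edge $b$ is an element of
$B_{d(b)}$ with last edge $b$. A \emph{representative cocycle} of $b$ is a
$1$-cochain $\phi$ of the complete graph that vanishes on $B_t$ for all
$t<d(b)$, vanishes on the cycles whose last edge precedes $b$, and is non-zero
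on the cycles with last edge $b$. We let $\cyc(b)$ be the minimum of $|z|$ over
representative cycles $z$. We let $\coc(b)$ and $\cob(b)$ be the minima of
$|\phi|$ and of $|\delta\phi|$ over representative cocycles $\phi$, where
$\delta\phi$ is evaluated on all $\binom n3$ triangles.
\end{definition}

We now describe the algorithm. Order the triangles by their entrance times.
Ties may be broken by any rule, even one that depends on all the labels. The
\emph{pivot} of a non-zero vector indexed by triangles is the first triangle in
its support. The edges are processed from last to first, and the column of $e$
starts as $\delta\one_e$. As long as its pivot equals the pivot of a finished
column $R_f$, we subtract the multiple of $R_f$ that cancels this entry. The
result is the finished column $R_e$. The same operations, applied to the
cochains $\one_e$, give cochains $V_e$ with $R_e=\delta V_e$. \emph{Clearing}
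means that the edges of the minimum spanning tree are skipped.

As in \cite{ghks25}, subtracting a multiple of $R_f$ costs $|R_f|$. We write
$\cost_n$ for the total cost with clearing. Ripser stores $V_f$ and regenerates
$R_f$ from it, which corresponds to a charge of $(n-2)|V_f|$. We write
$\cost_n'$ for the total under this charge. Clearly $\cost_n\le\cost_n'$.

The next lemma is a form of the duality between persistent homology and
cohomology; see \cite{dmv11} and \cite{umatch21}. We include the short proof.

\begin{lemma}\label{l:duality}
Run the algorithm without clearing.

(i) $R_f\ne0$ if and only if $f$ is positive, and then the pivot of $R_f$
enters at time $d(f)$. Hence clearing does not affect the columns of positive
edges.

(ii) If $b$ is positive, then $V_b$ is a representative cocycle, and $R_b$ is
subtracted from the columns of at least $\cyc(b)-n$ positive edges.

(iii) If $R_f$ is subtracted from the column of a positive edge $b$, then
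$t_b<t_f\le d(f)\le d(b)$. In particular, $b$ is a bar. For every positive $b$,
the cochain $V_b$ is supported in $G_{d(b)}$.
\end{lemma}

\begin{proof}
The pivot of a column moves strictly later at each step, so $R_f$ is subtracted
from a given column at most once. For each $f$ with $R_f\neq0$, let $\tau_f$ be
its pivot. Define a $1$-chain $u_f$ by setting $u_f(f)=1$ and, for $e\ne f$,
letting $u_f(e)$ be the multiple of $R_f$ subtracted from column $e$. The last
edge of $u_f$ is $f$, and $\delta\one_e=\sum_fu_f(e)R_f$ for all $e$.
Evaluating at a triangle $\tau$ gives
\[
\partial\tau=\sum_fR_f(\tau)\,u_f .
\]
Here $R_f(\tau)=0$ if $\tau$ precedes $\tau_f$, and $R_f(\tau_f)\ne0$. The
pivots are distinct, so induction along the order of the triangles shows that
$\{u_f:\tau_f\in X_t\}$ is a basis of $B_t$. Its members have distinct last
edges, and at time $1$ every cycle is a boundary. This proves (i) and shows
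that $u_b$ is a representative cycle.

At most $n$ edges of $u_b$ are equal to $b$ or lie in the spanning tree. Also,
$V_b$ is supported on $b$ and later edges, $V_b(b)=1$, and $\delta V_b$
vanishes on the triangles that enter before time $d(b)$. This proves (ii). In
(iii), $f$ is later than $b$ and $\tau_f$ precedes $\tau_b$, which gives the
inequalities. The claim about the support follows by induction.
\end{proof}

\section{Estimates for death times and for $2$-chains}\label{s:estimates}

All our upper bounds follow from one tail estimate, proved in the Appendix.

\begin{proposition}\label{p:tail}
For $0\le t\le1$, the expected number of bars $b$ with $d(b)>t$ is at most
$CNe^{-cnt^2}$.
\end{proposition}

For the lower bounds we take a small constant $\rho>0$ and call the edges of
\[
A=G_{\rho/\sqrt n}
\]
\emph{early}. The \emph{size} of a set of triangles, or of a $2$-chain with
that support, is the number of edges that it covers. A set of triangles is
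\emph{closed} if every edge that it covers exactly once is early. Unions of
closed sets are closed, and a $2$-chain with boundary in $\F^A$ has closed
support.

\begin{proposition}\label{p:gap}
There is an absolute constant $\alpha\in(0,1)$ with the following property. For
each fixed $\rho$ with $\varepsilon:=\rho^{5/4}<\alpha$, whp no closed set of
triangles of $X_p$ has size in $[\varepsilon N,2\alpha N]$.
\end{proposition}

For $\rho/\sqrt n\le t\le p$, let $U_t$ be the set of edges covered by closed
sets of triangles of $X_t$ of size at most $\alpha N$, and let
$K_t=B_t\cap\F^A$. Both depend only on the two edge sets $G_t$ and $A$.

\begin{corollary}\label{c:U}
With high probability, $|U_t|<\varepsilon N$ for all such $t$.
\end{corollary}

\begin{proof}
On the event in Proposition \ref{p:gap}, the union of two closed sets of size
at most $\alpha N$ has size at most $2\alpha N$, hence less than
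$\varepsilon N$. Add the closed sets one at a time.
\end{proof}

Now put
\[
\eta=\rho^{9/8},\qquad \theta=\alpha\rho/1000 .
\]
These choices give $\varepsilon/\eta\to0$ and $\eta\log(1/\eta)/\theta\to0$ as
$\rho\to0$.

\begin{proposition}\label{p:window}
Let $\rho$ be a sufficiently small absolute constant. There is a non-random
interval $I\subset(\rho/\sqrt n,\,p]$ of length $\theta/\sqrt n$ such that,
whp, the following hold for all $t\in I$.

(i) Every $2$-chain $\sigma$ of $X_t$ of size greater than $\alpha N$ has
$|\partial\sigma|>\eta N$.

(ii) $\dim K_t\ge5\theta N$.
\end{proposition}

\begin{remark}\label{r:code}
By (i), each $z\in K_t$ is either supported in $U_t$ or satisfies
$|z|>\eta N$.
\end{remark}

\section{Average-case theorems for representatives and for the algorithm}
\label{s:main}

We can now state the main results. Their constants depend neither on $\F$ nor
on the rule for breaking ties. The first concerns the filtration alone.

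\begin{theorem}\label{t:rep}
The expected number of bars is at most $Cn^{3/2}$. The expected number of bars
$b$ that satisfy all three inequalities
\begin{equation}\label{e:heavy}
\cyc(b)\ge cn^{3/2},\qquad \coc(b)\ge cn^{3/2},\qquad \cob(b)\ge cn^{5/2}
\end{equation}
is at least $cn^{3/2}$. With sums taken over all bars,
\[
\E\sum_b\cyc(b)\asymp n^3,\qquad \E\sum_b\coc(b)\asymp n^3 .
\]
Moreover, $\sum_b\cyc(b)\ge cn^3$ whp.
\end{theorem}

The second gives the memory and the time used by the algorithm.

\begin{theorem}\label{t:alg}
With sums taken over all positive edges,
\[
\E\sum_e|V_e|\asymp n^3,\qquad \E\sum_e|R_e|\asymp n^4 .
\]
The expected number of column operations has order $n^3$, and
\[
\E(\cost_n)\asymp\E(\cost_n')\asymp n^{11/2}.
\]
\end{theorem}

\begin{remark}
The input has $m\asymp n^3$ simplices, so the expected cost has order
$m^{11/6}$. The proof of Lemma \ref{l:duality}(i) and (ii) needs only that each
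column is finished by subtracting multiples of finished columns, and that the
final pivots are distinct. The lower bounds therefore also hold for variants
that make further subtractions of this kind to sparsify a column. They are not
lower bounds for every method of computing the barcode. For example, truncating
the filtration shortens the columns.
\end{remark}

\begin{remark}
Theorem \ref{t:rep} applies to any method that lists representatives
explicitly: its expected output has size $\Omega(n^3)$, although there are only
$\binom n2$ labels. In particular, the non-zero columns of a boundary matrix
reduced by left-to-right additions are representative cycles. No choice of such
additions can therefore lower the exponent $3$ in the bound of \cite{ghks25}.
\end{remark}

\begin{remark}
Our lower bounds have very small constants and say nothing about the values of
$n$ reached in experiments. We do not treat degrees greater than one. The proof
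of Proposition \ref{p:window}(i) uses the fact that $X_p$ has comparable
numbers of edges and triangles, and it does not extend directly.
\end{remark}

\section{Proofs of the estimates for $2$-chains}\label{s:proofs.chains}

In this section $c$ and $C$ do not depend on $\rho$ or on the parameter $y$
below. Write $\kappa(u,v)$ for the number of common neighbours of $u$ and $v$.
The following routine facts are proved in the Appendix.

\begin{lemma}\label{l:typical}
For fixed $\rho,\eta,y\in(0,1)$, whp the graph $G_p$ has these properties.

(i) All degrees are at most $3\sqrt n$, all $\kappa(u,v)$ are at most $\log n$,
and $\sum_{v\ne u}\kappa(u,v)^4\le Cn$ for every $u$.

(ii) For every set $F'$ of its edges, at most $20|F'|$ of its triangles have
two or more edges in $F'$.

(iii) The neighbourhood of each vertex spans at most $9\rho\sqrt n$ early
edges. Each set of at most $6y^4n$ vertices spans at most $72y^8N$ edges.

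(iv) Let $A_0=G_{\eta/\sqrt n}$. For all distinct $u,w$ there are at least
$c\eta^3\sqrt n$ vertices $v\notin\{u,w\}$ such that $uv\notin G_p$, the
vertices $u$ and $v$ have exactly one common neighbour $w'$ other than $w$, and
$vw,vw',uw'\in A_0$.
\end{lemma}

A set of triangles is \emph{strongly connected} if any two of its members are
joined by a sequence of members in which consecutive triangles share an edge.
Splitting a complex into such pieces and building each piece face by face is a
standard way to count; see \cite{kahle09} and \cite{ost21}. Here the pieces may
be very large, so we must first remove the vertices of high degree.

\begin{proof}[Proof of Proposition \ref{p:gap}]
Let $y_0$ be a small absolute constant and put $\alpha=y_0^5/2$. Finitely many
intervals $[y^5,2y^5]$ with $\rho\le y^4$ and $y\le y_0$ cover
$[\varepsilon,2\alpha]$. It is thus enough to fix such a $y$ and to exclude
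sizes in $[y^5N,2y^5N]$.

For $H\subset[n]$, let $\Lambda$ be the bipartite graph formed by the edges of
$G_p$ between $H$ and its complement. Call $H$ \emph{admissible} if
$|H|\le6y^4n$, if $\Lambda$ satisfies the bounds in Lemma \ref{l:typical}(i),
and if each vertex outside $H$ has at most $80y^4\sqrt n$ neighbours in $H$. In
Steps 1 and 2 we fix $H$ and condition on a graph $\Lambda$ that makes it
admissible. The labels of the pairs inside $H$ and of the pairs outside $H$
remain independent and uniform.

\smallskip
\noindent\emph{Step 1: exceptional triangles.}
Call a triangle of $X_p$ \emph{exceptional} if it has exactly two vertices in
$H$, or if it has exactly one and its other two vertices have a second common
neighbour in $H$. The number of these triangles is at most
\[
\sum_{hh'\subset H}\kappa_\Lambda(h,h')\one\{hh'\in G_p\}
+\sum_{uv\cap H=\emptyset}2\binom{\kappa_\Lambda(u,v)}2\one\{uv\in G_p\}.
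\]
Counting the $4$-cycles of $\Lambda$ from both sides, and then using the
Cauchy--Schwarz inequality, we see that the mean of this sum is
\[
p\sum_{hh'\subset H}\kappa_\Lambda(h,h')^2\le p|H|\,(Cn|H|)^{1/2}\le Cy^6N .
\]
The terms are independent and at most $\log^2n$. By Chernoff's bound, there are
at most $Cy^6N$ exceptional triangles, except with probability
$\exp(-cy^6N/\log^2n)=o(2^{-n})$.

\smallskip
\noindent\emph{Step 2: clusters.}
Call a pair of vertices outside $H$ \emph{marked} if it has a common neighbour
in $H$. Each vertex is in at most $240y^4n$ marked pairs. Let $\cS$ be a
non-empty strongly connected set of triples in $[n]\setminus H$. Let $F$ be the
set of pairs that it covers, and let $O$ be the set of those covered exactly
once. We call $(F,O)$ a \emph{cluster} if the graph $F$ has maximum degree at
most $y\sqrt n$ and has the property in Lemma \ref{l:typical}(ii). The cluster
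\emph{occurs} if $F\subset G_p$ and every unmarked edge of $O$ is early. We
claim that
\begin{equation}\label{e:clusters}
\Sigma:=\sum_{(F,O)}e^{|F|}\,\P\big((F,O)\text{ occurs}\big)\le Cy^8N .
\end{equation}

For each cluster fix one $\cS$, and build $F$ from one of its edges, numbering
the edges as they are built. If some triangle of $\cS$ has exactly two built
edges, choose one for which the larger of their numbers is least, and build its
third edge. We call this a \emph{closing}. Otherwise choose a triangle with
exactly one built edge, of least possible number, and build its other two
edges. We call this a \emph{branching}. Strong connectivity ensures that all of
$F$ is built. If there are $r$ branchings and $s$ closings, then
$m:=|F|=1+2r+s$. Among the initial step and the branchings, let $g$ be the
number of steps that build an edge of $O$. Then $|O|\le2g+s$.

Divide the moves into rounds, each starting with a branching. At the start of a
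round no triangle of $\cS$ has exactly two built edges. So each triangle
completed in the round has at least two edges built in that round. A round with
no closing thus completes one triangle, and a round with $j\ge1$ closings
completes at most $20(j+2)\le60j$. Hence
\[
2m-|O|\le3|\cS|\le3r+180s .
\]
Since $r\le m/2$, this gives
\begin{equation}\label{e:gain}
m\le2|O|+360s\le4g+362s .
\end{equation}
If $s=0$, it also gives $|O|\ge r+2\ge3$, and so $g\ge2$.

We next count constructions with given $m,g,s$. The edge numbers minimized in
successive closings form a non-decreasing sequence, because newly built edges
have larger numbers than all the others. The same holds for the branchings.
There are therefore at most $C^m$ ways to specify these two sequences, the
order of the two types of move, which numbers belong to $O$, and which of those
are marked. Given these data, we multiply the number of choices at each step by
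the probability that its new edges have the required labels.
\begin{itemize}
\item The initial edge contributes at most $n^2p=2N$. If it is in $O$, it is
marked or early, and contributes at most $Cy^4N$.
\item A branching is determined by its third vertex and contributes at most
$np^2=4$. If it builds an edge of $O$, it contributes at most $Cy^4$.
\item A closing is determined by a built edge adjacent to the specified one. It
contributes at most $p\min(m,2y\sqrt n)\le4\min(m/\sqrt n,y)$.
\end{itemize}
Consequently,
\[
\Sigma\le N\sum_{m,g,s}C^m\,y^{4g}\min(m/\sqrt n,y)^s ,
\]
where the sum is over the triples that arise from clusters. By \eqref{e:gain},
the terms with $m\ge3000$ contribute at most
$N\sum_{m\ge3000}(Cy^{1/362})^m\le Cy^8N$ if $y_0$ is small. Among the other
terms, those with $s\ge1$ contribute $o(N)$, and those with $s=0$ have $g\ge2$.
This proves \eqref{e:clusters}.

Edge-disjoint clusters occur independently. The probability that there are
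edge-disjoint occurring clusters with at least $y^5N/4$ edges in total is
therefore at most
\[
e^{-y^5N/4}\prod_{(F,O)}\Big(1+e^{|F|}\P\big((F,O)\text{ occurs}\big)\Big)
\le e^{-y^5N/4+\Sigma}=o(2^{-n}).
\]

\smallskip
\noindent\emph{Step 3: conclusion.}
With high probability, the conclusions of Lemma \ref{l:typical} hold, and those
of Steps 1 and 2 hold for every admissible $H$. Suppose that on this event a
closed set $\T$ covers an edge set $W$ with $y^5N\le|W|\le2y^5N$.

Start with the at most $4y^4n$ vertices whose degree in $W$ exceeds $y\sqrt n$.
Repeatedly add any vertex with more than $80y^4\sqrt n$ neighbours, in $G_p$,
in the current set. After $\lceil y^4n\rceil$ additions the set would
contradict Lemma \ref{l:typical}(iii). So the process stops earlier, at an
admissible set $H$.

Let $\T'$ consist of the triangles of $\T$ that avoid $H$, and let $W'$ be the
set of edges that it covers. An edge covered exactly once by $\T'$ is early or
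marked. The strongly connected components of $\T'$ thus give edge-disjoint
occurring clusters, and so $|W'|<y^5N/4$.

At most $Cy^8N$ edges lie inside $H$. At most $Cy^6N$ triangles are exceptional
or consist of a vertex of $H$ and an early edge opposite to it. Any other
triangle of $\T$ that meets both $H$ and its complement has the form $huv$,
where $u,v\notin H$, the edge $uv$ is not early, and $h$ is the only common
neighbour of $u$ and $v$ in $H$. Since $\T$ is closed, $uv\in W'$, and $uv$
determines the triangle. It follows that
\[
|W|\le3|W'|+Cy^6N<y^5N
\]
if $y_0$ is small, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:window}]
Let $Z_t$ be the space of $2$-cycles of $X_t$. For $t\le p$, resampling
$t_{uv}$ changes $\dim Z_t$ and $\dim K_t$ by at most $1+\kappa(u,v)$, where
$\kappa$ is computed in $G_p$. It changes nothing unless the old or the new
label is at most $p$. By the Efron--Stein inequality, both dimensions have
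variance $O(n^2p)=O(N)$.

The function $t\mapsto\E\dim Z_t$ is continuous and vanishes at $0$. At $t=p$
it is at least $\binom n3p^3-\binom n2p\sim N/3$. Choose $t_*\le p$ with
$\E\dim Z_{t_*}=\eta N/2$. Then whp
\begin{equation}\label{e:dimZ}
\eta N/4\le\dim Z_{t_*}\le\eta N .
\end{equation}
By Corollary \ref{c:U} and Lemma \ref{l:typical}(ii), whp the $2$-cycles of
size at most $\alpha N$ together use at most $20\varepsilon N<\eta N/4$
triangles. Therefore
\begin{equation}\label{e:giant}
\text{whp $X_{t_*}$ has a $2$-cycle of size greater than $\alpha N$.}
\end{equation}
In particular $t_*\ge\alpha/\sqrt n$. Put $t_j=t_*-j\theta/\sqrt n$ for
$j=1,2$, and let $I=[t_2,t_1]$. For small $\rho$ we have $t_2>\rho/\sqrt n$. By
monotonicity, it suffices to prove (i) at $t_1$ and (ii) at $t_2$.

\smallskip
\noindent\emph{Part (i).}
Condition on $G_{t_*}$. We may assume that it satisfies \eqref{e:dimZ} and has
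at most $CN$ edges and triangles. For each set $S$ of at most $\eta N$ edges,
the $2$-chains of $X_{t_*}$ with boundary in $\F^S$ form a space of dimension
at most $2\eta N$.

The vectors of a $k$-dimensional subspace of $\F^T$ have at most
$\sum_{i\le k}\binom{|T|}i$ different supports. Indeed, regard the coordinates
as linear functionals on the subspace. The set of those that vanish on a given
vector is determined by any maximal independent subset of it.

Summing over $S$, we find that the chains with $|\partial\sigma|\le\eta N$ have
at most $\exp(C\eta\log(1/\eta)N)$ different supports. Each edge of $G_{t_*}$
belongs to $G_{t_1}$ independently with probability $t_1/t_*\le1-\theta/2$. A
support of size greater than $\alpha N$ therefore lies in $X_{t_1}$ with
probability at most $e^{-\alpha\theta N/2}$. For small $\rho$, the union bound
proves (i).

\smallskip
\noindent\emph{Part (ii).}
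Call a pair $uv$ \emph{active} if the clique complex of $G_{t_*}\cup\{uv\}$ has
a $2$-cycle that covers $uv$. This event is independent of $t_{uv}$. By
\eqref{e:giant}, the expected number of active pairs is at least
$(1-o(1))\alpha N/t_*\ge(1-o(1))\alpha n^2/2$. Put $\Delta=10/\alpha$. By
Markov's inequality, on average at most $\alpha n^2/5$ pairs have more than
$\Delta$ common neighbours in $G_{t_*}$. So the number $Y$ of the remaining
active pairs satisfies $\E Y\ge\alpha n^2/4$.

Let $\Theta_{uv}$ be the set of edges joining $u$ and $v$ to their common
neighbours in $G_{t_*}$. For each of the $Y$ pairs, take a $2$-cycle as above,
and let $z_{uv}$ be the boundary of its part on the triangles containing $uv$.
This is minus the boundary of the other part. Hence $z_{uv}$ is a non-zero
element of $B_{t_*}$ supported in $\Theta_{uv}$, and $|z_{uv}|\le2\Delta$. We
make these choices as functions of $G_{t_*}$.

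Assume that $G_{t_*}$ satisfies the bounds in Lemma \ref{l:typical}(i), which
changes $\E Y$ by $o(n^2)$. An edge then lies in at most $6\sqrt n$ of the sets
$\Theta_{uv}$. Two distinct edges lie together in at most $\log n+4$ of them.
Indeed, there are at most $\log n$ pairs $uv$ for which both edges contain the
same one of $u,v$, and at most four others. Call an edge \emph{rich} if it lies
in the support of $z_{uv}$ for at least $n^{1/4}$ pairs $uv$. Then
\[
Y\le6\sqrt n\,\#\{\text{rich edges}\}+CNn^{1/4},
\]
so the expected number of rich edges is at least $(\alpha/24-o(1))N$.

For a rich edge $e$, we can greedily select $n^{1/5}$ chains $z_{uv}$ that
contain $e$ and are otherwise disjoint. Given $G_{t_*}$, the labels of its
edges are independent and uniform on $[0,t_*]$. Put $a=\rho/\sqrt n$. With
probability at least $\rho/4$ we have $t_e\in(a/2,a]$. Independently, with
probability $1-o(1)$, one of the selected chains has all its other labels below
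$a/2$. In that case $e$ is the last edge of an element of $K_{t_*}$. Chains
with distinct last edges are independent, so
\[
\E\dim K_{t_*}\ge\alpha\rho N/100=10\theta N .
\]
Finally, $\dim K_{t_*}-\dim K_{t_2}$ is at most the number of triangles that
enter during $(t_2,t_*]$. Its mean is at most
$\binom n3\cdot3p^2\cdot2\theta/\sqrt n\le4\theta N$. Thus
$\E\dim K_{t_2}\ge6\theta N$, and Chebyshev's inequality gives (ii).
\end{proof}

\section{Proofs of the bounds for the representatives}\label{s:proofs.rep}

From now on $\rho$ is a fixed absolute constant, small enough for Proposition
\ref{p:window} and for the inequalities $2\varepsilon\le\eta\le\theta$. We
begin with the lemma on codes. In it, $A$ may be any finite set.

\begin{lemma}\label{l:jump}
Let $U\subset A$ with $|A|\le N$, and let $\gamma N\ge4$. Let $K\subset\F^A$ be
a subspace with $\dim K\ge|U|+\gamma N$. Suppose that each vector of $K$ has
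either no non-zero entry outside $U$ or at least $\gamma N$ of them. For
$S\subset A$, let $\langle S\rangle$ be the set of $e\in A$ whose unit vector
lies in $K+\F^S$. List $A$ in a uniformly random order $x_1,x_2,\dots$, and put
\[
S_i=\{x_1,\dots,x_i\},\qquad
J_i=\langle S_i\rangle\setminus\big(\langle S_{i-1}\rangle\cup\{x_i\}\cup U\big).
\]
Then $\E\max_i|J_i|\ge\gamma^6N/64$.
\end{lemma}

\begin{proof}
Let $\nu(S)$ be the dimension of the projection of $K\cap\F^S$ onto the
coordinates outside $U$. The sequence $\nu(S_i)$ starts at $0$ and increases by
at most $1$ at each step. It also satisfies
\[
\nu(S_i)\ge\dim K-(|A|-i)-|U|\ge\gamma N-(|A|-i).
\]
So it takes the value $2$, and does so only when $|A|-i+2\ge\gamma N$.

Condition on a set $S_i$ with $\nu(S_i)=2$, and reveal
$x_i,x_{i-1},x_{i-2},x_{i-3}$ in this order. With probability at least
$\gamma$, the element $x_i$ lies outside $U$ and in the support of a vector of
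$K\cap\F^{S_i}$. Then $\nu(S_{i-1})=1$. With probability at least $\gamma$ the
same happens for $x_{i-1}$ and $S_{i-1}$, and then $\nu(S_{i-2})=0$.

In this case there are $z,z'\in K\cap\F^{S_i}$ whose entries at $(x_i,x_{i-1})$
are $(1,0)$ and $(0,1)$. Since $\nu(S_{i-2})=0$, these conditions determine $z$
and $z'$ outside $U$. Each has at least $\gamma N-1$ non-zero entries in
$S_{i-2}\setminus U$. With probability at least $(\gamma/2)^2$ we have
$x_{i-2}\in\supp z\setminus U$ and $x_{i-3}\in\supp z'\setminus U$. The
uniqueness then gives
\[
x_i\in\langle S_{i-2}\rangle\setminus\langle S_{i-3}\rangle,\qquad
x_{i-1}\in\langle S_{i-2}\rangle\setminus\langle S_{i-4}\rangle .
\]
Summing over the $i\ge4$ with $|A|-i+2\ge\gamma N$, we obtain
\[
\sum_i\P\big(x_{i-1},x_i\in J_{i-2}\cup J_{i-3}\big)
\ge(\gamma/2)^4\sum_i\P\big(\nu(S_i)=2\big)\ge(\gamma/2)^4 .
\]

Now reveal the order forwards. The sets $J_{i-2}$ and $J_{i-3}$ are determined
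by $x_1,\dots,x_{i-2}$, and at least $\gamma N$ elements then remain. Since the
sets $J_i$ are disjoint, the left side above is at most
\[
\E\sum_i\Big(\frac{|J_{i-2}|+|J_{i-3}|}{\gamma N}\Big)^2
\le\frac{4\,\E\sum_i|J_i|^2}{\gamma^2N^2}
\le\frac{4\,\E\max_i|J_i|}{\gamma^2N}. \qedhere
\]
\end{proof}

For $t\in I$ and $b\in A$, let $Q_t(b)$ be the set of pairs $uv\notin G_t$ with
the following properties.
\begin{enumerate}
\item[(Q1)] The vertices $u$ and $v$ have exactly two common neighbours in
$G_t$, and the $4$-cycle $q_{uv}$ through them consists of early edges.
\item[(Q2)] The cycle $q_{uv}$ lies in $B_t+\F^{\{e:\,t_e\le t_b\}}$ but not in
$B_t+\F^{\{e:\,t_e<t_b\}}$.
\item[(Q3)] The last edge of $q_{uv}$ is later than $b$ and lies outside $U_t$.
\end{enumerate}
These sets are determined by $G_t$ and the labels of its edges.

\begin{lemma}\label{l:Q}
There is $c_0>0$ such that $\P\big(\max_b|Q_t(b)|\ge c_0n^2\big)\ge c_0$ for
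all $t\in I$.
\end{lemma}

\begin{proof}
By Corollary \ref{c:U}, Proposition \ref{p:window} and Remark \ref{r:code}, whp
the hypotheses of Lemma \ref{l:jump} hold with $K=K_t$, $U=U_t\cap A$ and
$\gamma=\eta/2$, for all $t\in I$. For a fixed $t$ they depend only on the sets
$G_t$ and $A$. Given these sets, the labels order $A$ uniformly at random.
Hence, with probability at least $c$, some $J_i$ has at least $cN$ elements. We
may also assume that the conclusions of Remark \ref{r:code} and Lemma
\ref{l:typical}(iv) hold and that $|A_0|\le0.6\,\eta N$.

Put $b=x_i$. For $e\in J_i$, some vector of $K_t$ is supported in
$S_i\cup\{e\}$ and is non-zero at $e\notin U_t$. Thus $i+1>\eta N$, and all the
edges of $A_0$ precede $b$. Write $e=uw$, and take any $v$ given by Lemma
\ref{l:typical}(iv). Then $q_{uv}$ consists of $e$ and three edges of $A_0$, so
the definition of $J_i$ shows that $uv\in Q_t(b)$. The pair $uv$ determines
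$e$, the last edge of $q_{uv}$. Therefore $|Q_t(b)|\ge c|J_i|\sqrt n\ge cn^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rep}]
We first prove the upper bounds. For a bar $b$, put $M_b=|G_{d(b)}|$. Apply
Chernoff's bound at the multiples of $1/\sqrt n$. It shows that
$|G_t|\le(1+t\sqrt n)N$ for all $t$, except with probability $e^{-cN}$.
Integrating the estimate of Proposition \ref{p:tail} gives
$\E\sum_b(1+d(b)\sqrt n)^2\le CN$. Hence
\begin{equation}\label{e:moments}
\E\sum_bM_b^{\,j}\le CN^{j+1},\qquad j=0,1,2 .
\end{equation}
We have $\cyc(b)\le M_b$, and $\coc(b)\le M_b$ by Lemma \ref{l:duality}. This
proves the upper bounds.

Let $\mathcal E$ be the event that the conclusions of Corollary \ref{c:U},
Proposition \ref{p:window} and Lemma \ref{l:typical}(i) hold. It has
probability $1-o(1)$. On $\mathcal E$, for any $t\in I$, at least
$(5\theta-\varepsilon)N$ edges $b\notin U_t$ are last edges of elements of
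$K_t$. Every representative cycle of such an edge lies in $K_t$, and so has
more than $\eta N$ entries by Remark \ref{r:code}. In particular, it is not the
boundary of a triangle, so $b$ is a bar. Thus $\sum_b\cyc(b)\ge cn^3$ whp.

It remains to count the bars that satisfy \eqref{e:heavy}. Say that a pair is
\emph{critical at time $t$} if it lies in some $Q_t(b)$ with
$|Q_t(b)|\ge c_0n^2$. Let $L$ be the number of pairs $e$ that have $t_e\in I$
and are critical just before time $t_e$. Given $t_e=t$, the labelled graph just
before time $t$ has the law of the labelled graph $G_t$ given $t_e>t$. Since a
critical pair is not an edge, Lemma \ref{l:Q} gives
\[
\E L=\sum_e\int_I\frac{\P(e\text{ is critical at time }t)}{1-t}\,dt
\ge c_0^2\,\theta N .
\]
As $L\le|G_p|$, we have $\E L^2\le CN^2$, and so
$\E(L\one_{\mathcal E})\ge cN$. We show that, on $\mathcal E$, each pair $uv$
counted by $L$ gives a bar that satisfies \eqref{e:heavy} and dies at time
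$t=t_{uv}$. Different pairs then give different bars.

Choose $s<t$ in $I$ with $G_s=G_t\setminus\{uv\}$. Choose $b$ with
$uv\in Q_s(b)$ and $|Q_s(b)|\ge c_0n^2$. By (Q2), $q_{uv}$ is congruent modulo
$B_s$ to a cycle with last edge $b$, and no element of $B_s$ has last edge $b$.
The two triangles that enter with $uv$ fill $q_{uv}$. So $b$ is a bar and
$d(b)=t$.

Let $z=\partial\sigma$ be a representative cycle of $b$, where $\sigma$ is a
$2$-chain of $X_t$. Since $z\in\F^A$, it does not contain $uv$. Removing the
two triangles on $uv$ from $\sigma$ therefore leaves a chain $\sigma'$ of $X_s$
with
\[
\partial\sigma'=z-\mu q_{uv}\in\F^A
\]
for some $\mu\in\F$. Here $\mu\neq0$, because $z\notin B_s$. By (Q3),
$\partial\sigma'$ contains the last edge of $q_{uv}$, which is outside $U_s$.
Hence $\sigma'$, and with it $\sigma$, has size greater than $\alpha N$.
Proposition \ref{p:window}(i) gives $|z|>\eta N$.

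Finally, let $\phi$ be a representative cocycle of $b$. By (Q2),
$\phi(q_f)\ne0$ for every $f\in Q_s(b)$. An edge lies in $q_f$ for at most
$6\sqrt n$ pairs $f$, so $|\phi|\ge c_0N/6$. For each $f\in Q_s(b)$ and each
vertex $x$ not on $q_f$, the cycle $q_f$ bounds the cone over it with apex $x$.
So $\delta\phi$ is non-zero on one of the four triangles of this cone. A
triangle belongs to the cone for at most $18\sqrt n$ choices of $(f,x)$.
Therefore
\[
|\delta\phi|\ge\frac{c_0n^2(n-4)}{18\sqrt n}\ge cn^{5/2}.
\]
This proves \eqref{e:heavy}, and the lower bounds on the two expected sums
follow.
\end{proof}

\section{Proofs of the bounds for the cohomology algorithm}\label{s:proofs.alg}

\begin{proof}[Proof of Theorem \ref{t:alg}]
Let $b$ be a bar that satisfies \eqref{e:heavy}. By Lemma \ref{l:duality}(ii),
we have $|V_b|\ge cN$ and $|R_b|\ge cnN$, and $R_b$ is subtracted at least
$cN-n$ times. On average there are at least $cN$ such bars. This gives the
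lower bounds $cN^2=cn^3$ for $\E\sum|V_e|$ and for the expected number of
operations, $cnN^2=cn^4$ for $\E\sum|R_e|$, and $cnN^3=cn^{11/2}$ for
$\E(\cost_n)$.

For the upper bounds we use Lemma \ref{l:duality}(iii). A positive edge $e$
that is not a bar has $V_e=\one_e$, and a bar $b$ has $|V_b|\le M_b$. Hence
\[
\sum_e|V_e|\le n^2+\sum_bM_b,\qquad \sum_e|R_e|\le n\sum_e|V_e| .
\]
Only the columns of bars are modified, and the column of $b$ is modified at
most $M_b$ times. So there are at most $\sum_bM_b$ operations. Those that
subtract the column of an edge which is not a bar cost at most $n$ each. The
column of a bar $b$ is subtracted only from columns of earlier edges, hence at
most $M_b$ times, and at a charge of at most $nM_b$ each time. Therefore
\[
\cost_n\le\cost_n'\le n\sum_bM_b+n\sum_bM_b^2 .
\]
All the upper bounds now follow from \eqref{e:moments}.
\end{proof}

\section{Appendix}

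\subsection{Analysis of the death times}

We need a bound on $\E\beta_1(X_t)$ that holds over every field and at every
density. Bounds over the reals were obtained by \cite{hk19} with spectral
methods. At higher densities, vanishing was proved modulo $2$ by \cite{dhk13}
and over the integers by \cite{mehta26}. We follow the decrease of the Betti
number as vertices are added, much as \cite{hkp17} followed it while adding
faces to the Linial--Meshulam complex.

\begin{lemma}\label{l:betti}
For $0\le t\le1$, we have $\E\beta_1(X_t)\le Cn^2t\,e^{-cnt^2}$.
\end{lemma}

\begin{proof}
Put $\lambda=nt^2$. Since $\beta_1(X_t)\le|G_t|$, we may assume that
$\lambda\ge1$. Consider a random graph with $s$ vertices and edge probability
$t$. By counting spanning trees, a given vertex lies in a component with at
most $s/2$ vertices with probability at most
\begin{equation}\label{e:small.comp}
\min\Big\{1,\ \sum_{k\ge1}e^k(st)^{k-1}e^{-kst/2}\Big\}\le Ce^{-st/2}.
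\end{equation}

Write $X[S]$ and $G[S]$ for the parts of $X_t$ and $G_t$ induced on a vertex
set $S$, and put $\beta^{(i)}=\beta_1(X[[i]])$. Let $n/2\le i<n$, and let $S$
be the set of neighbours of $i+1$ in $[i]$. The Mayer--Vietoris sequence gives
\[
\beta^{(i+1)}\le\beta^{(i)}-r+\tilde\beta_0(X[S]),
\]
where $r$ is the rank of $H_1(X[S])\to H_1(X[[i]])$ and $\tilde\beta_0$ is the
reduced Betti number. Write $S=S'\cup S''$, where $S'$ and $S''$ are
independent and contain each vertex independently with probability
$q=1-\sqrt{1-t}\ge t/2$.

If $G[S']$ has a component $D_0$ with more than half of its vertices, let $D$
consist of $D_0$ and its neighbours in $[i]$. Otherwise let $D=\emptyset$. Let
$\xi$ be the number of edges of $G[[i]]$ that are not inside $D$. Take a
spanning tree of $D_0$ and attach the other vertices of $D$ to it as leaves.
The fundamental cycles of this tree span the cycle space of $G[D]$, which has
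codimension at most $\xi$ in that of $G[[i]]$. So we can select at least
$\beta^{(i)}-\xi$ of them that are independent in $H_1(X[[i]])$, without
looking at $S''$. The fundamental cycle of $uv$ has its vertices in
$D_0\cup\{u,v\}$, so it lies in $X[S]$ if $u,v\in S''$. Hence
\[
\E r\ge q^2\big(\E\beta^{(i)}-\E\xi\big).
\]

By \eqref{e:small.comp}, $\P(u\notin D\mid S')\le Ce^{-|S'|t/2}$ for each
$u\in[i]$. For $u\notin S'$ this also uses the fact that $u$ has no neighbour
in a given $D_0$ with probability at most $(1-t)^{|S'|/2}$. The event
$\{u\notin D\}$ is decreasing in the graph, so Harris's inequality gives
\[
\E\xi\le Cn^2t\,\E e^{-|S'|t/2}\le Cn^2t\,e^{-c\lambda}.
\]
Again by \eqref{e:small.comp}, and because $\lambda\ge1$,
\[
\E\tilde\beta_0(X[S])\le C\,\E\big(|S|e^{-|S|t/2}\big)
\le Ct^{-1}e^{-c\lambda}\le Cq^2n^2t\,e^{-c\lambda}.
\]
Altogether,
$\E\beta^{(i+1)}\le(1-q^2)\E\beta^{(i)}+Cq^2n^2te^{-c\lambda}$. Iterating from
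$i=\lceil n/2\rceil$, where $\E\beta^{(i)}\le n^2t$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tail}]
The number of bars with $t_b\le t<d(b)$ is $\beta_1(X_t)$. Its mean is at most
$CNe^{-cnt^2}$ by Lemma \ref{l:betti}. A bar lies in no triangle when it
enters, so the expected number of bars with $t_b>t$ is at most
$n^2\int_t^1(1-s^2)^{n-2}\,ds\le CNe^{-cnt^2}$.
\end{proof}

\subsection{Typical properties of the random graph}

\begin{proof}[Proof of Lemma \ref{l:typical}]
The first two bounds in (i) follow from binomial tail estimates. For the third,
condition on the neighbourhood of $u$, assumed to have at most $3\sqrt n$
vertices. For the non-neighbours $v$, the variables $\kappa(u,v)^4$ are
independent and have bounded moments of every fixed order. By the fourth moment
inequality, their sum exceeds $Cn$ with probability $O(n^{-2})$. The neighbours
contribute at most $3\sqrt n\log^4n$.

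For (ii), it is enough to show that any $k$ neighbours of a vertex span at most
$10k$ edges. We then apply this to the neighbourhoods in the graph $F'$ and sum
over the vertices. The probability of a violation with $k\le3\sqrt n$ is at
most
\[
n\sum_{k\le3\sqrt n}
\Big[\frac{2e\sqrt n}{k}\Big(\frac{ek}{10\sqrt n}\Big)^{10}\Big]^k
\le n\sum_{k\ge1}4^{-k}\Big(\frac k{3\sqrt n}\Big)^9=o(1).
\]

In (iii), a neighbourhood with at most $3\sqrt n$ vertices spans on average at
most $4.5\rho\sqrt n$ early edges. A set of at most $6y^4n$ vertices spans on
average at most $36y^8N$ edges. Chernoff's bound allows a union bound over the
$n$ neighbourhoods and over the at most $2^n$ sets.

For (iv), condition on the labels of the pairs that contain $u$. Let $\Gamma$
and $\Gamma_0$ be the sets of neighbours of $u$, other than $w$, in $G_p$ and
in $A_0$. We may assume that $|\Gamma|\le3\sqrt n$ and
$|\Gamma_0|\ge\eta\sqrt n/2$. For $v\notin\Gamma\cup\{u,w\}$, the required
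property depends only on the pairs joining $v$ to $\Gamma\cup\{w\}$. These
events are therefore independent, and each has probability at least
\[
\frac{\eta}{\sqrt n}\cdot|\Gamma_0|\frac{\eta}{\sqrt n}\,(1-p)^{3\sqrt n}
\ge\frac{c\eta^3}{\sqrt n}.
\]
Chernoff's bound and a union bound over $u$ and $w$ complete the proof.
\end{proof}

\end{document}
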